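\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{eg}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\tconv}{\operatorname{tconv}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\poly}{\operatorname{poly}}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof that the Volume of Tropical Polytopes is Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Gaubert and MacCaig: if P$\neq$NP, then neither the volume nor the number of integer points of a full dimensional tropical polytope, given by $n$ vertices in dimension $m$, can be approximated in polynomial time within a factor $2^{\poly(m,n)}$. To a graph with $N$ nodes and independence number $k$, and a positive integer $L$, we associate a tropical polytope with $3N+1$ generators for which both quantities lie between $L^{N+k}$ and $32^NL^{N+k}$. These bounds come from comparing the polytope with products of squares and strips in the plane. The only external result used is the NP-hardness of the independent set problem.
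\end{abstract}
\maketitle

\section{Introduction}

Tropical polytopes are the finitely generated convex sets of min-plus algebra; see \cite{TropConv,butkovic} for background. They are finite unions of classical polytopes, so one may ask for their Euclidean volume and for their number of integer points. Gaubert and MacCaig proved that even a very rough estimate of either quantity is hard to obtain. The purpose of this paper is to give a simpler proof of their main results, which are as follows.

\begin{thm}[{\cite[Theorem 1.1]{GM}}]\label{thm:vol}
Assume that P$\neq$NP and let $p$ be a polynomial. No polynomial time algorithm, given the $n$ vertices of a full dimensional tropical polytope in $\TP^{m-1}$, approximates its volume within the factor $\alpha=2^{p(m,n)}$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{GM}}]\label{thm:count}
Assume that P$\neq$NP and let $p$ be a polynomial. No polynomial time algorithm, given the $n$ vertices of a full dimensional tropical polytope in $\TP^{m-1}$, approximates its number of integer points within the factor $\alpha=2^{p(m,n)}$.
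\end{thm}

This hardness is quoted in later work on tropical volumes \cite{LS,BYM}, but we know of no proof other than the original one. That proof recovers the tropical rank of an arbitrary matrix from the volume of a small neighbourhood of its tropical convex hull and, by a second argument, from the number of integer points in a large dilation of this hull. The required estimates draw on the enumeration of the cells of a tropical complex, min-plus spectral theory, Ehrhart polynomials and intrinsic volumes. The conclusion then follows from the theorem of Kim and Roush \cite{KR} that the tropical rank is NP-hard to compute.

A reduction, however, only has to measure the polytopes it constructs. For a graph $G$ with $N$ nodes and a positive integer $L$, we define a tropical polytope $P(G,L)\subseteq\R^{2N}$ whose generators and inequalities can both be written down. A point of $P(G,L)$ assigns an interval to each node of $G$, and the inequalities prevent two adjacent nodes from both having intervals longer than $1$. A long interval ranges over a planar region of area of order $L^2$, and a short one over a region of area of order $L$. This leads to the following bounds.

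\begin{thm}\label{thm:bounds}
Let $G$ be a graph with $N\geq1$ nodes and independence number $k$, and let $L$ be a positive integer. Then $P=P(G,L)$ satisfies
\[
L^{N+k}\leq \Vol^{2N}(P)\leq 32^NL^{N+k}
\qquad\text{and}\qquad
L^{N+k}\leq |P\cap\Z^{2N}|\leq 32^NL^{N+k}.
\]
\end{thm}

The dimension and the number of generators of $P(G,L)$ do not depend on $L$. Hence, for large $L$, an approximation of either quantity determines $k$, and Theorems \ref{thm:vol} and \ref{thm:count} follow together. Neither the tropical rank nor any of the tools listed above is needed.

The idea of reading off an exponent, after using a large parameter to separate its possible values, is due to Gaubert and MacCaig, and our allowance of length $1$ for short intervals plays the part of their Hilbert outer parallel body. Encoding graph problems in a rank or a dimension also has precedents. Kim and Roush \cite{KR} start from the clique problem, Shitov \cite{Sh} constructs Boolean matrices whose fooling set number and determinantal rank equal an independence number plus a known offset, and Grigoriev and Podolskii \cite{GP} reduce vertex cover to computing the dimension of a tropical linear prevariety. See also the work of Golumbic, Hirst and Lewenstein \cite{GHL} on uniquely restricted matchings. Our contribution is the polytope $P(G,L)$, which is simple enough to be measured directly.

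Section \ref{sec:prelim} fixes the notation. We construct $P(G,L)$ in Section \ref{sec:construction}, prove Theorem \ref{thm:bounds} in Section \ref{sec:bounds}, and deduce Theorems \ref{thm:vol} and \ref{thm:count} in Section \ref{sec:hardness}. Two further consequences of the construction are noted in Section \ref{sec:remarks}.

\section{Definitions and preliminary results}\label{sec:prelim}

For vectors $z,z'$ and a scalar $\lambda$, we write $z\oplus z'$ for the coordinatewise minimum of $z$ and $z'$, and $\lambda\odot z$ for the vector obtained by adding $\lambda$ to every coordinate of $z$. Inequalities between vectors are coordinatewise.

As in \cite{GM}, we identify $\TP^{m-1}=\R^m/\R(1,\dots,1)$ with $\R^{m-1}$ by normalising the first coordinate to zero and deleting it. The \emph{tropical polytope} generated by $g^1,\dots,g^n\in\R^{m-1}$ is then
\begin{equation}\label{eq:tconv}
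\tconv(g^1,\dots,g^n)=\Big\{\bigoplus_{j=1}^n\lambda_j\odot g^j:\ \lambda\in\R^n,\ \min_j\lambda_j=0\Big\},
\end{equation}
where the condition $\min_j\lambda_j=0$ expresses that the deleted coordinate is zero. A generator may be left out of such a combination, since this amounts to giving it a large coefficient. The generators are the \emph{vertices} of the polytope if none of them is a combination of the others. The \emph{volume} $\Vol^{m-1}$ is Lebesgue measure on $\R^{m-1}$, and a tropical polytope is \emph{full dimensional} exactly when its volume is positive.

To treat both theorems at once, we let $\mu$ denote either one of the functions
\[
X\mapsto\Vol^d(X),\qquad X\mapsto|X\cap\Z^d|,
\]
defined on the compact subsets $X$ of $\R^d$, for every $d$. In both cases $\mu$ is monotone and satisfies
\begin{equation}\label{eq:mu}
\mu(X\cup Y)\leq\mu(X)+\mu(Y),\qquad \mu(X\times Y)=\mu(X)\mu(Y).
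\end{equation}
An algorithm \emph{approximates $\mu$ within the factor $\alpha$} if, on input $P$, it returns a rational number $f$ with $\alpha^{-1}\mu(P)\leq f\leq\alpha\mu(P)$. All numbers are encoded in binary.

Graphs are finite, undirected and without loops. A set of nodes is \emph{independent} if no two of its members are adjacent, and the \emph{independence number} is the largest size of such a set.

\section{The Tropical Polytope of a Graph}\label{sec:construction}

Fix a graph $G$ with node set $V$, where $|V|=N\geq1$, and a positive integer $L$. We write a point of $\R^{2N}=(\R^2)^V$ as $z=(x_v,y_v)_{v\in V}$.

\begin{definition}
The set $P(G,L)$ consists of the points $z\in\R^{2N}$ such that
\begin{align}
0\leq x_v\leq y_v\leq 3L&\qquad\text{for every node $v$,}\label{eq:box}\\
\min(y_u,y_v)\leq x_v+1&\qquad\text{for every node $v$ and every neighbour $u$ of $v$.}\label{eq:edge}
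\end{align}
\end{definition}

We call a node $v$ \emph{long} in $z$ if $y_v>x_v+1$, and \emph{short} otherwise. With this terminology, \eqref{eq:edge} is equivalent to
\begin{equation}\label{eq:long}
y_u\leq x_v+1\qquad\text{for every long node $v$ and every neighbour $u$ of $v$.}
\end{equation}

Let $t\in\R^{2N}$ be the point with all coordinates equal to $3L$. For each node $v$, define three more points $a^v,b^v,c^v$ by specifying their pairs of coordinates:
\[
\begin{array}{c|ccc}
 &\text{at $v$}&\text{at each neighbour of $v$}&\text{at all other nodes}\\ \hline
a^v&(0,0)&(3L,3L)&(3L,3L)\\
b^v&(0,1)&(3L,3L)&(3L,3L)\\
c^v&(0,3L)&(1,1)&(3L,3L)
\end{array}
\]

\begin{prop}\label{prop:generators}
The set $P(G,L)$ is the tropical polytope generated by the $3N+1$ points $t$ and $a^v,b^v,c^v$, $v\in V$.
\end{prop}

\begin{proof}
All these points satisfy \eqref{eq:box}. They also satisfy \eqref{eq:long}: the points $t,a^v,b^v$ have no long node, while in $c^v$ only $v$ is long and its neighbours $u$ have $y_u=1=x_v+1$. The inequalities $x_v\leq y_v$ and \eqref{eq:edge} are preserved when a constant is added to all coordinates, and when coordinatewise minima are taken. The bounds $0$ and $3L$ are preserved by the combinations in \eqref{eq:tconv}, because the coefficients are nonnegative and one of them is zero. So every such combination lies in $P(G,L)$.

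Conversely, let $z\in P(G,L)$. We claim that
\begin{equation}\label{eq:decomposition}
z=t\ \oplus\ \bigoplus_{v\in V}y_v\odot a^v\ \oplus\bigoplus_{v\text{ short}}x_v\odot b^v\ \oplus\bigoplus_{v\text{ long}}x_v\odot c^v .
\end{equation}
The coefficients are nonnegative and that of $t$ is zero, as \eqref{eq:tconv} requires. We first check that every term on the right is at least $z$. This is clear in the coordinates where the generator equals $3L$. In the remaining coordinates:
\begin{itemize}
\item $y_v\odot a^v$ has the pair $(y_v,y_v)\geq(x_v,y_v)$ at $v$;
\item if $v$ is short, $x_v\odot b^v$ has the pair $(x_v,x_v+1)\geq(x_v,y_v)$ at $v$;
\item if $v$ is long, $x_v\odot c^v$ has first coordinate $x_v$ at $v$, and at each neighbour $u$ of $v$ it has the pair $(x_v+1,x_v+1)\geq(x_u,y_u)$, by \eqref{eq:box} and \eqref{eq:long}.
\end{itemize}
The same list shows that each coordinate $x_v$ and each coordinate $y_v$ is attained by some term. This proves \eqref{eq:decomposition}.
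\end{proof}

\begin{eg}
If $G$ is a single edge $uv$ and $M=3L$, then the generators $t,a^u,b^u,c^u,a^v,b^v,c^v$, in the coordinates $x_u,y_u,x_v,y_v$, are the columns of
\[
\begin{pmatrix}
M&0&0&0&M&M&1\\
M&0&1&M&M&M&1\\
M&M&M&1&0&0&0\\
M&M&M&1&0&1&M
\end{pmatrix}.
\]
\end{eg}

\begin{rmk}\label{rmk:vertices}
If $G$ has no isolated node, these generators are vertices in the strict sense. Indeed, write a generator $g$ as in \eqref{eq:tconv}. Some generator has coefficient zero, and every such generator is at least $g$. For $g=t$, this forces $t$ to occur. Moreover, each zero coordinate of $g$ must be shared by a generator with coefficient zero. Now $a^v$ is the only generator with $y_v=0$, and for $g\in\{b^v,c^v\}$ the only generator which has $x_v=0$ and is at least $g$ is $g$ itself. So $g$ cannot be left out of the combination.
\end{rmk}

\section{Bounding the Volume and the Number of Integer Points}\label{sec:bounds}

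Let $P=P(G,L)$ and let $k$ be the independence number of $G$. For $I\subseteq V$ and compact sets $Q,S\subseteq\R^2$, we write $Q^I\times S^{V\setminus I}$ for the set of points whose pair $(x_v,y_v)$ lies in $Q$ when $v\in I$ and in $S$ otherwise. Theorem \ref{thm:bounds} is the conjunction of the next two propositions.

\subsection{Upper bound}

\begin{prop}\label{prop:upper}
$\mu(P)\leq 32^NL^{N+k}$.
\end{prop}

\begin{proof}
The long nodes of a point of $P$ form an independent set. For if two adjacent nodes $u,v$ were both long, then \eqref{eq:long} would give $y_u\leq x_v+1<y_v$ and, symmetrically, $y_v<y_u$. Hence
\begin{equation}\label{eq:cover}
P\subseteq\bigcup_{I\text{ independent}}Q^I\times S^{V\setminus I},
\end{equation}
where
\[
Q=[0,3L]^2,\qquad S=\{(x,y): 0\leq x\leq 3L,\ x\leq y\leq x+1\}.
\]
For either meaning of $\mu$, we have $\mu(Q)\leq(3L+1)^2\leq16L^2$ and $\mu(S)\leq2(3L+1)\leq16L$. By \eqref{eq:mu}, each of the at most $2^N$ sets in the union contributes at most $16^NL^{N+|I|}\leq16^NL^{N+k}$.
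\end{proof}

\subsection{Lower bound}

\begin{prop}\label{prop:lower}
$\mu(P)\geq L^{N+k}$. In particular, $P$ is full dimensional.
\end{prop}

\begin{proof}
Let $I$ be an independent set of size $k$, and put
\[
Q_0=[L,2L]\times[2L,3L],\qquad S_0=\{(x,y): 0\leq x\leq L,\ x\leq y\leq x+1\}.
\]
Then
\begin{equation}\label{eq:inner}
Q_0^I\times S_0^{V\setminus I}\subseteq P.
\end{equation}
Indeed, a point of the product satisfies \eqref{eq:box}, since $L+1\leq3L$. If $v$ is long in this point, then $v\in I$, so every neighbour $u$ of $v$ is outside $I$ and $y_u\leq L+1\leq x_v+1$. Thus \eqref{eq:long} holds too. For either meaning of $\mu$, we have $\mu(Q_0)\geq L^2$ and $\mu(S_0)\geq L$. Therefore $\mu(P)\geq L^{2k}L^{N-k}=L^{N+k}$.
\end{proof}

\section{Hardness results}\label{sec:hardness}

We reduce from the following problem, which is NP-complete \cite{Karp} (it is the clique problem for the complementary graph).

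\begin{problem} Independent set (INDSET)

Input: A graph $G$ and an integer $h$.

Question: Is the independence number of $G$ at least $h$?
\end{problem}

Deleting an isolated node lowers the independence number by exactly one, so we may assume that $G$ is nonempty and has no isolated node.

\begin{proof}[Proof of Theorems \ref{thm:vol} and \ref{thm:count}]
Suppose that a polynomial time algorithm approximates $\mu$ within the factor $2^{p(m,n)}$ on full dimensional tropical polytopes given by their vertices. By enlarging $p$, we may assume that its coefficients are nonnegative integers. Given a graph $G$ with $N$ nodes, set
\[
m=2N+1,\qquad n=3N+1,\qquad \alpha=2^{p(m,n)},\qquad L=2\cdot32^N\alpha^2 .
\]
By Proposition \ref{prop:generators}, Remark \ref{rmk:vertices} and Proposition \ref{prop:lower}, $P=P(G,L)$ is a full dimensional tropical polytope in $\TP^{m-1}$ with $n$ vertices. These can be listed in polynomial time, because $\log_2L=1+5N+2p(m,n)$ is polynomial in $N$.

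Let $f$ be the output of the algorithm on this list, and let $k$ be the independence number of $G$. By Theorem \ref{thm:bounds},
\[
L^{N+k}\leq\mu(P)\leq\alpha f\leq\alpha^2\mu(P)\leq\alpha^2\,32^NL^{N+k}<L^{N+k+1}.
\]
So $k$ is the largest $j\in\{0,\dots,N\}$ for which $L^{N+j}\leq\alpha f$. This solves INDSET in polynomial time, and hence P$=$NP.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

The conditions \eqref{eq:box} and \eqref{eq:edge} form a system of $O(N^2)$ tropical affine inequalities, which can also be written down in polynomial time. Our proof therefore shows slightly more than was stated: Theorems \ref{thm:vol} and \ref{thm:count} remain true when the algorithm receives a description of the polytope by inequalities in addition to its vertices.

The theorem of Kim and Roush, which is the starting point of the reductions in \cite{GM}, can be recovered from the same construction. Take $L=1/3$, and replace the constant $1$ by $0$ in \eqref{eq:edge} and \eqref{eq:long}, in the definition of a long node, in the table of generators, and in $S$ and $S_0$. The proofs of Proposition \ref{prop:generators} and of the inclusions \eqref{eq:cover} and \eqref{eq:inner} are unchanged. As $S$ and $S_0$ are now segments, the polytope has dimension exactly $N+k$, and its generators have entries in $\{0,1\}$. The tropical rank of a matrix with $m$ rows is one more than the dimension of the tropical polytope generated by its columns in $\TP^{m-1}$ \cite{DSS}. Thus the $\{0,1\}$-matrix of generators, with its zero first row restored, has tropical rank $N+k+1$.

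Finally, Theorem \ref{thm:bounds} concerns only the polytopes $P(G,L)$. The estimates of \cite[Theorems 1.3 and 1.4]{GM} apply to arbitrary integer generators and are of interest in their own right; we have not reproved them, but have shown that the hardness theorems do not require them.

\end{document}
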